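# Optimal Shot Counts for Predicting Noisy Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noise model is useful to the extent that it predicts circuits that have not been run. Benchmarks have compared characterization methods on a few such circuits, leaving open how much data a reliable prediction requires. Here we determine this cost for $n$-qubit devices with local Markovian noise, unknown preparation and measurement errors, and a depolarizing component $\gamma$ comparable to the total gate error. We give a method that uses $O(n/\varepsilon^2)$ shots to predict the output distribution of every circuit of depth $O(1/\gamma)$ to total variation distance $\varepsilon$. For unital noise the guarantee holds at every depth. The number of distinct test circuits is independent of $n$, and we prove that the shot count is optimal. Methods that test only isolated qubit pairs require $\Theta(n/\gamma^2\varepsilon^2)$ shots, however long their sequences are. Tests on three qubits remove this overhead.

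## I. Introduction

The output of a present-day quantum processor depends strongly on its noise. A characterization method runs test circuits and returns a model of that noise. The method can be judged by how well its model predicts other circuits, and at what cost.

Dahlhauser and Humble [1] made this comparison on a 27-qubit device for gate set tomography (GST), Pauli noise reconstruction (NR), and empirical direct characterization (EDC). They found that more detailed characterization did not give more accurate predictions and that the best method changed with the target circuit. EDC, whose circuit count is linear in the register size, scaled best. These findings concern Bell, GHZ, and Bernstein-Vazirani circuits. They give no guarantee for other circuits and do not show how far any of the methods is from optimal.

We seek one characterization that is accurate for all circuits at the least possible cost. For a class of local noise models we find the tradeoff among shots, test depth, and accuracy up to constant factors. The main tool is an inequality that bounds the sensitivity of a circuit to model errors by the entropy the circuit produces. Under unital noise that entropy is at most $n\ln2$, so the prediction error cannot keep growing with depth.

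Section II reviews earlier work. Section III defines the devices and our method, which we call amplified local characterization (ALC). Section IV proves the upper and lower bounds, and Section V concludes. All results are analytical.

## II. Background

### A. Empirical Direct Characterization

EDC fits a few noise parameters to short tests of each component and composes the fitted models [2]. In Ref. [1] it used readout tests and Bell circuits on each coupling. Recent work fits a model to several output distributions at once to improve transfer between circuits [3].

### B. Gate Set Tomography

GST estimates gates together with state preparation and measurement (SPAM). The estimate is defined up to a gauge, a similarity transformation that changes no outcome probability. We borrow its linear inversion step [4] and its amplification of errors by repeating short sequences called germs [5]. Linearized GST scales to many qubits by fitting a first-order approximation to shallow circuits [6]. References [7,8] identify which properties of small or general Markovian errors are gauge invariant.

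### C. Noise Reconstruction

NR learns Pauli error rates from repeated, twirled cycles [9], and averaged circuit eigenvalue sampling treats many gates together [10]. The work closest to ours is that of Chen, Zhang, Jiang, and Flammia [11], which builds on Ref. [12]. They learn the gauge-invariant parameters of local Pauli gate noise to relative precision, using cycles that can involve several entangling gates. They assume ideal single-qubit gates, and they leave open both the optimal sample complexity and the extension beyond Pauli noise.

A parameter estimate becomes a prediction guarantee if its errors are added over all gates of a circuit. For $n$ qubits, depth $L$, and error rate $\gamma$, this argument asks for relative precision $\varepsilon/(n\gamma L)$, and hence for order $(n\gamma L)^2/\varepsilon^2$ shots. We reduce this to order $n(1+\gamma L)/\varepsilon^2$, and to $n/\varepsilon^2$ for unital noise. To our knowledge, matching bounds for this task were not known even for Pauli noise. Our model is narrower than those of Refs. [6,11] in that it excludes crosstalk.

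### D. Fisher Information

For a state $\rho$ with derivative $\dot\rho$, the quantum Fisher information has the variational form [13]

$$F(\rho,\dot\rho)=\sup_{H=H^\dagger}\left[2\operatorname{Tr}\dot\rho H-\operatorname{Tr}\rho H^2\right].\tag{1}$$

It grows at most linearly with the number of uses of a full-rank channel [14]. Zhou showed that it remains bounded for a single qubit under strictly contractive noise [15]. For classical Markov processes, response to rate perturbations can be bounded by entropy production [16]. Lemma 2 below gives a bound of this last kind for many-qubit circuits.

## III. Methods

As in Ref. [1], we measure accuracy by the total variation distance (TVD)

$$d_{\rm TV}(p,\hat p)=\tfrac12\sum_{z\in\{0,1\}^n}|p(z)-\hat p(z)|.\tag{2}$$

A method takes $N$ shots. Each shot runs a test circuit of depth at most $\ell$, possibly chosen adaptively, and returns $n$ bits. The method is *$\varepsilon$-accurate to depth $L$* if, for each allowed device, with probability at least $0.99$ its predictions are within TVD $\varepsilon$ for all circuits of depth at most $L$ simultaneously.

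A test is *pairwise* if each qubit interacts with at most one partner during that test. The pairing may change between tests. The Bell tests, two-qubit GST sequences, and repeated single cycles of Ref. [1] all have this form.

### A. Devices and Noise Models

The device has $n\ge3$ qubits on a connected graph of degree at most $k$. Each qubit supports the $T$ gate and the 24 single-qubit Clifford gates, including the idle. Each edge supports a CZ gate. A layer applies exactly one gate to each qubit, and measurement occurs only at the end.

Gate $a$ is an unknown, fixed channel $G_a$ on its support, which has dimension $d\in\{2,4\}$. Its ideal action is $U_a$. We identify a map $G$ with its Pauli transfer matrix $G_{PP'}=\operatorname{Tr}[P\,G(P')]/d$ and write $\|\cdot\|$ for the operator norm. Qubit $q$ starts in an unknown state $\rho_q$. It is measured with unknown effects $E_q$ and $I-E_q$, whose outcomes we label $o_q=\pm1$. We set $O_q=2E_q-I$.

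Fix $0<\beta\le1/4$ and let $D$ be the completely depolarizing channel on the support of a gate. We make two assumptions.

- **(A1) Small gate errors and visible SPAM.** $\|G_a-U_a\|\le\eta$, $\operatorname{Tr}Z\rho_q\ge\beta$, and $\operatorname{Tr}ZE_q\ge\beta$.
- **(A2) Noise floor.** $G_a-\gamma D$ is completely positive, and $\rho_q,\ E_q,\ I-E_q\ge\beta I$.

Together these imply $\gamma\le\eta$. The errors may be coherent, nonunital, and different for every gate. The device is *unital* if $G_a(I)=I$ for all $a$.

The bounds $\eta,\gamma,\beta$ are known. The positive constants $c,C,\eta_0,\varepsilon_0$, and those implied by asymptotic notation, depend only on $k$ and $\beta$. The values of $c$ and $C$ may change between lines. We always assume $\eta\le\eta_0$ and $\varepsilon\le\varepsilon_0$. For a family of matrices we write $\|\Delta\|_{(4)}=(\sum_a\|\Delta_a\|^4)^{1/4}$. We also write $R(z)=\operatorname{diag}(1,z,z,z)$.

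### B. Test Circuits

A *word* $w$ is a sequence of layers on at most three qubits, and $G_w$ is its noisy channel. Choose a neighbor $\pi(q)$ of each qubit. Our germs are the following words, written as operator products with idles on unused qubits. Each is ideally the identity.

- **(G1)** $g\,h\,(gh)^{-1}$, for all Cliffords $g,h$ on a qubit.
- **(G2)** $(aga)^{-1}a\,g\,a$, where $a$ is $T$ or CZ and $g$ is $I$, $X$, or $\sqrt Z$ on one qubit of $a$. Here $(aga)^{-1}$ is one layer of single-qubit Cliffords.
- **(G3)** $(\mathrm{CZ}_{qr}\mathrm{CZ}_{q\pi(q)})^2$, for each neighbor $r\ne\pi(q)$ of $q$.

Write a candidate gate as $(1+\Lambda_a)U_a$, where $\Lambda_a$ has zero first row so that trace is preserved. We fix the gauge by requiring, for each $q$,

$$\frac1{24}\sum_{g\text{ on }q}\Lambda_g\propto\operatorname{diag}(0,1,1,1),\qquad(\Lambda_{q\pi(q)})_{ZX,ZX}=0.\tag{3}$$

The first condition is the gauge used to analyze randomized benchmarking [17].

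The candidate product for germ $w$ is $1+J_w\Lambda+Q_w(\Lambda)$, where $J_w$ is linear and the polynomial $Q_w$ has only terms of degree at least two. Call a linear map between families of matrices *local* if its coefficients are bounded and each input or output block is coupled to a bounded number of blocks. A local map has bounded norm for both $\|\cdot\|_{(4)}$ and the maximum norm. Appendix A proves the following.

**Lemma 1.** *There is a local linear map $J^+$ such that $J^+J\Lambda=\Lambda$ whenever $\Lambda$ satisfies Eq. (3).*

### C. Amplified Local Characterization

For a repetition number $m$, the procedure is as follows.

1. Run the empty word, each single gate, and the $m$th power of each germ. Before and after the word, apply independent uniformly random Cliffords $g$ and $h$ to each of its qubits. Also run a circuit consisting of one random Clifford layer.
2. For each qubit form the four-vectors $b_q=(1,3(U_g)_{PZ})$ and $\alpha_q=(1,3o_q(U_h)_{ZP})$, with $P=X,Y,Z$, as in classical shadow estimation [18]. Average $\bigotimes_q\alpha_qb_q^{\mathsf T}$ over shots to obtain $M(w)$, and reset its first row to $(1,0,\dots,0)$.
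3. Compute the product gauge $W$ and the SPAM estimates of Appendix B. Set $\Gamma(w)=W^{-1}M(\emptyset)^{-1}M(w)W$, where $M(\emptyset)$ is the tensor product of the single-qubit matrices for the empty word.
4. For each germ set $y_w=\exp[m^{-1}\log\Gamma(w^m)]-1$.
5. Starting from $\Lambda=0$, repeat $\Lambda\leftarrow J^+[y-Q(\Lambda)]$ a total of $\lceil\log_2N\rceil$ times.
6. Return the gates $(1+\Lambda_a)U_a$ and the SPAM estimates. If the device is known to be unital, first set the first column of each $\Lambda_a$ to zero.

Words of the same form on disjoint qubits run in parallel, and they can share their random Cliffords. Since the degree is bounded, greedy coloring divides all words into a bounded number of parallel groups. We divide the shots equally among the groups. The number of distinct circuits is therefore bounded in terms of $k$ alone, and the depth is at most $4m+2$.

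## IV. Results

### A. Quantum Resources Usage

**Theorem 1.** *Assume (A1) and (A2). Let $\ell\ge6$ and $\ell_*=\min(\ell,1/\eta)$. ALC with tests of depth at most $\ell$ is $\varepsilon$-accurate to depth $L$ using*

$$N=O\!\left(\frac{n\,(1+\gamma L)}{\varepsilon^2\gamma^2\ell_*^2}\right)\tag{4}$$

*shots. For unital devices the factor $1+\gamma L$ may be omitted, and the guarantee holds at all depths. A variant using only pairwise tests of depth at most three obeys the same bounds with $\ell_*=1$.*

**Theorem 2.** *Let $\eta\ge3\gamma$. Any method that is $\varepsilon$-accurate to depth $1/\gamma$ under (A1) and (A2) requires*

$$N\ge\frac{c\,n}{\varepsilon^2}\max\left\{1,\frac1{\gamma^2\ell^2}\right\}.\tag{5}$$

*If all its tests are pairwise, it requires $N\ge c\,n/(\gamma\varepsilon)^2$ at any test depth. Both bounds hold even for unital devices with known SPAM. The pairwise bound and the bound $cn/\varepsilon^2$ hold even for Pauli noise.*

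Table I shows the resulting tradeoff. We prove Theorem 1 in Sections IV B and IV C and Theorem 2 in Section IV D.

**Table I.** Optimal shot counts when $3\gamma\le\eta=O(\gamma)$. The entries apply to target depth $L=1/\gamma$ for general noise and to every $L\ge1/\gamma$ for unital noise.

| Tests allowed | Shots |
|---|---|
| Pairwise, any depth | $\Theta(n/\gamma^2\varepsilon^2)$ |
| Any circuit of depth at most $\ell$, with $6\le\ell\le1/\gamma$ | $\Theta(n/\gamma^2\ell^2\varepsilon^2)$ |
| Any circuit | $\Theta(n/\varepsilon^2)$ |

### B. Characterization Results

**Proposition 1.** *Assume (A1), $1\le m\le c/\eta$, and $N\ge C\sqrt n/(m\eta)^2$. Put $s=n^{1/4}/\sqrt N$. With probability at least $0.99$, the ALC model is gauge equivalent to a trace-preserving model $(G_a+\Delta_a,\ \rho_q+\delta\rho_q,\ E_q+\delta E_q)$ with*

$$\|\Delta\|_{(4)}\le Cs/m,\qquad\|\delta\rho\|_{(4)}+\|\delta E\|_{(4)}\le Cs.\tag{6}$$

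*In the unital case $\Delta_a(I)=0$.*

*Proof.* The data consist of $O(n)$ averages, each of at least $cN$ independent bounded variables. The error of each average has fourth moment $O(N^{-2})$. By Markov's inequality, with probability at least $0.99$ the vector of all errors has 4-norm at most $Cs$. We condition on this event. The hypothesis on $N$ makes $s/(m\eta)$, and hence $s$, as small a constant as we need.

Appendix B shows that exact data give $\Gamma(w)=V^{-1}G_wV$, where $V=\bigotimes_qV_q$ and $V_q=1+O(\eta)$. Define $\Lambda^*$ by $V^{-1}G_aV=(1+\Lambda^*_a)U_a$. Then $\Lambda^*$ satisfies Eq. (3), and $\max_a\|\Lambda_a^*\|\le C_0\eta$ for a constant $C_0$. The appendix also shows that each output of step 3 is a Lipschitz function of boundedly many averages, each of which is used boundedly many times. The errors of these outputs therefore have 4-norm $O(s)$. This proves the SPAM bound.

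For a germ, $V^{-1}G_wV=e^K$ with $\|K\|=O(\eta)$. Choose $c$ so that $m\|K\|\le1/5$. Then $\|e^{mK}-1\|\le1/4$ and $\log e^{mK}=mK$. Within distance $1/2$ of the identity, the power series show that the logarithm is 2-Lipschitz and that the map in step 4 is $(4/m)$-Lipschitz. Thus $y^*=J\Lambda^*+Q(\Lambda^*)$ satisfies

$$\|y-y^*\|_{(4)}\le Cs/m.$$

By Lemma 1, an iteration $\Lambda\mapsto\Lambda'$ of step 5 obeys

$$\Lambda'-\Lambda^*=J^+(y-y^*)-J^+[Q(\Lambda)-Q(\Lambda^*)].\tag{7}$$

On the set $\max_a\|\Lambda_a\|\le2C_0\eta$, the map $J^+Q$ is $O(\eta)$-Lipschitz in both the maximum norm and the 4-norm. We take $\eta_0$ small enough that this constant is at most $1/2$. The first term of Eq. (7) has maximum norm at most $Cs/m\le C_0\eta/2$. By induction all iterates stay within $C_0\eta$ of $\Lambda^*$ in the maximum norm. After $j$ iterations,

$$\|\Lambda-\Lambda^*\|_{(4)}\le Cs/m+C\,2^{-j}\eta\,n^{1/4},$$

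which is $O(s/m)$ for $j\ge\log_2N$. Conjugating by $V$ gives Eq. (6).

For a unital device $V(I)=I$, so each $\Lambda_a^*$ has zero first column. Step 6 then cannot increase the error, and it gives $\Delta_a(I)=0$. ∎

The pairwise variant omits the germs and takes $\Lambda_a=\Gamma(a)U_a^{-1}-1$ in step 6. The first two paragraphs of the proof give Eq. (6) for it with $m=1$ whenever $N\ge C\sqrt n$.

### C. Prediction Results

We next bound the effect of one inaccurate gate. Let $S$ denote von Neumann entropy.

**Lemma 2.** *Let $G$ be a channel on a set of qubits of total dimension $d$, with $G-\gamma D$ completely positive and $0<\gamma<1$. Let $\Delta$ be a real transfer matrix on those qubits with zero first row. For a state $\rho$ of the whole register, define*

$$h=S(D\rho)-S(\rho),\qquad\delta F=F(G\rho,\,G\dot\rho+\Delta\rho)-F(\rho,\dot\rho).$$

*Then $0\le h\le2\ln d$, and the following hold.*

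1. $\delta F\le d^2\|\Delta\|^2/\gamma$.
2. *If $\Delta(I)=0$, then $\delta F\le2d^2h\|\Delta\|^2/\gamma$.*
3. *If $G(I)=I$, then $S(G\rho)-S(\rho)\ge\gamma h$.*

Part 1 is a form of the known linear bound [14]. Parts 2 and 3 charge each gain in Fisher information to a gain in entropy.

*Proof.* Write $G=(1-\gamma)G'+\gamma D$, where $G'$ is a channel, and put $\sigma=D\rho=(I/d)\otimes\tau$. Since $D$ averages over $d^2$ Pauli conjugations, $\rho\le d^2\sigma$. Also $\operatorname{Tr}\rho\ln\sigma=\operatorname{Tr}\sigma\ln\sigma$, so $h$ is the relative entropy of $\rho$ with respect to $\sigma$. These facts give the range of $h$. If $G$ is unital then so is $G'$, and $S(G'\rho)\ge S(\rho)$. Concavity of $S$ then gives part 3.

Fix a Hermitian $H$ and write $H_0=D(H)$, $H_1=H-H_0$, and $v=\operatorname{Tr}\sigma H_1^2$. Because $H_0$ acts trivially on the support of the gate, $D(H^2)=H_0^2+D(H_1^2)$. Kadison's inequality for $G'^\dagger$ and operator convexity of the square give

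$$\begin{aligned}G^\dagger(H^2)&\ge(1-\gamma)(G'^\dagger H)^2+\gamma H_0^2+\gamma D(H_1^2)\\&\ge(G^\dagger H)^2+\gamma D(H_1^2).\end{aligned}$$

Let $K=\Delta^\dagger(H)$. Using $G^\dagger H$ as a trial operator in Eq. (1), we obtain

$$2\operatorname{Tr}[(G\dot\rho+\Delta\rho)H]-\operatorname{Tr}[(G\rho)H^2]\le F(\rho,\dot\rho)+2\operatorname{Tr}\rho K-\gamma v.\tag{8}$$

The zero first row of $\Delta$ gives $K=\Delta^\dagger(H_1)$. Expand $H_1=\sum_PP\otimes H_P$, so that $v=\sum_P\|H_P\sqrt\tau\|_{\rm HS}^2$. The coefficients of $K$ arise by applying $\Delta^{\mathsf T}$ to the index $P$. Hence

$$\operatorname{Tr}\sigma K^2\le\|\Delta\|^2v.$$

It follows that $(\operatorname{Tr}\rho K)^2\le\operatorname{Tr}\rho K^2\le bv$ with $b=d^2\|\Delta\|^2$. Since $2\sqrt{bv}-\gamma v\le b/\gamma$, Eq. (8) proves part 1.

Now suppose $\Delta(I)=0$, so that $\operatorname{Tr}\sigma K=0$. Let $p$ and $p'$ be the outcome distributions when $K$ is measured in $\rho$ and in $\sigma$. Then $p\le d^2p'$. On $[0,d^2]$ we have $(x-1)^2\le2d^2(x\ln x-x+1)$, as follows by comparing second derivatives. Together with data processing for relative entropy, this gives

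$$\chi^2:=\sum_i\frac{(p_i-p_i')^2}{p_i'}\le2d^2\sum_ip_i\ln\frac{p_i}{p_i'}\le2d^2h.$$

By the Cauchy-Schwarz inequality,

$$(\operatorname{Tr}\rho K)^2=[\operatorname{Tr}(\rho-\sigma)K]^2\le\chi^2\operatorname{Tr}\sigma K^2\le2d^2h\|\Delta\|^2v.$$

We may therefore take $b=2d^2h\|\Delta\|^2$, which proves part 2. ∎

We also need a criterion for complete positivity. The unnormalized Choi matrix of $\Delta$ has the same Hilbert-Schmidt norm as its transfer matrix, which is at most $d\|\Delta\|$. The Choi matrix of $D$ is $I/d$. Consequently

$$\Delta+d^2\|\Delta\|D\ \text{ is completely positive.}\tag{9}$$

**Proposition 2.** *Assume (A2). Consider a trace-preserving perturbed model with $\|\Delta_a\|\le\gamma/32$ and $\|\delta\rho_q\|,\|\delta E_q\|\le\beta/2$. Its predictions are probability distributions, and every circuit of depth at most $L$ satisfies*

$$d_{\rm TV}^2\le C\sqrt n\left[\|\delta\rho\|_{(4)}^2+\|\delta E\|_{(4)}^2+\gamma L\,\frac{\|\Delta\|_{(4)}^2}{\gamma^2}\right].\tag{10}$$

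*If both models are unital, the factor $\gamma L$ may be replaced by $1$.*

*Proof.* Interpolate linearly between the models with a parameter $x\in[0,1]$. By Eq. (9), every intermediate gate is a channel with floor $\gamma'=\gamma/2$. Regard preparation as a replacement channel and measurement as a channel with diagonal output. Both have floor at least $\beta$ along the interpolation.

Start from a fixed state, for which $F=0$, and apply Lemma 2 to one operation at a time. The final state is the output distribution $p_x$. Taking $H$ proportional to the sign of $\dot p_x$ in Eq. (1) gives $\|\dot p_x\|_1^2\le F$. Hence $4d_{\rm TV}^2\le\sup_xF$.

By part 1, SPAM contributes at most $C\sum_q(\|\delta\rho_q\|^2+\|\delta E_q\|^2)$ to $F$, and the gates contribute at most $16L\sum_a\|\Delta_a\|^2/\gamma'$. Each sum has $O(n)$ terms, so Cauchy-Schwarz gives Eq. (10).

For unital models we first show that each layer reduces the entropy deficit $n\ln2-S$ by a factor $1-\gamma'$. The argument is that of Ref. [19]. Each gate factors as $G'\circ[(1-\gamma')1+\gamma'D]$ with $G'$ unital. Let $\mathcal K$ be a random union of the gate supports in the layer, each kept independently with probability $1-\gamma'$. Strong subadditivity bounds $S(\rho_{\mathcal K})$ below by the sum, over kept supports, of their entropies conditioned on all earlier supports. Thus $\mathbb E\,S(\rho_{\mathcal K})\ge(1-\gamma')S(\rho)$. By concavity, the entropy after the layer is at least

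$$\mathbb E\left[S(\rho_{\mathcal K})+(n-|\mathcal K|)\ln2\right]\ge(1-\gamma')S(\rho)+\gamma'n\ln2,$$

as claimed.

Divide the circuit into windows $j=0,1,\dots$ of $\lceil1/\gamma'\rceil$ layers. The deficit at the start of window $j$ is at most $ne^{-j}$. Let $i$ index the gate applications in this window, with gates $a_i$ and values $h_i$ from Lemma 2. Part 3 gives $\sum_ih_i\le ne^{-j}/\gamma'$. Each $h_i$ is less than $3$, and each gate occurs at most $2/\gamma'$ times in the window. Therefore

$$\sum_i\|\Delta_{a_i}\|^2h_i\le\Big(\frac2{\gamma'}\sum_a\|\Delta_a\|^4\Big)^{1/2}\Big(3\sum_ih_i\Big)^{1/2}\le\frac{\sqrt{6n}\,e^{-j/2}}{\gamma'}\|\Delta\|_{(4)}^2.$$

Applying part 2 and summing over $j$ bounds the total gate contribution by $C\sqrt n\|\Delta\|_{(4)}^2/\gamma^2$. ∎

*Proof of Theorem 1.* Take $m=\max(1,\lfloor c\ell_*\rfloor)$ with $c\le1/6$ sufficiently small. Then $4m+2\le\ell$ and $\gamma m\le\eta m\le1$. With a large enough constant in Eq. (4), Proposition 1 applies, and Eq. (6) implies the hypotheses of Proposition 2. Gauge transformations do not change predictions, so every circuit of depth at most $L$ satisfies

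$$d_{\rm TV}^2\le\frac{Cn}N\left[1+\frac{\gamma L}{\gamma^2m^2}\right]\le\varepsilon^2.$$

For unital devices replace $\gamma L$ by $1$. For the pairwise variant set $m=1$. ∎

### D. Comparative Analysis of Characterization

To prove Theorem 2, we construct families of devices indexed by $x\in[-1,1]^{n'}$ for which accurate prediction reveals $x$.

**From estimation to shot count.** Let $\mathcal I$ bound the trace of the Fisher information matrix of one shot, over all $x$ and all allowed tests. By the chain rule, $N$ adaptive shots have trace at most $N\mathcal I$. Give the coordinates independent priors with density $\cos^2(\pi x_j/2)$, which has Fisher information $\pi^2$. The van Trees inequality [20] states that $\mathbb E(\hat x_j-x_j)^2\ge1/(\mathbb E I_j+\pi^2)$ for any estimator, where $I_j$ is the Fisher information of the data about $x_j$. Summing and using convexity gives

$$\mathbb E\|\hat x-x\|_2^2\ge\frac{n'^2}{N\mathcal I+\pi^2n'}.$$

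Suppose that $\hat x$ lies in the cube and that $\|\hat x-x\|_2^2\le n'/100$ with probability at least $0.99$. Then the left side is at most $n'/20$, so

$$N\ge10\,n'/\mathcal I.\tag{11}$$

**Two families.** The reference device has $G_a=fU_a+(1-f)D$ with $f=1-2\gamma$, and $\rho_q=E_q=\operatorname{diag}(3/4,1/4)$. Let $0<\theta\le\gamma/32$.

In the *rotation family*, $n'=n$ and the idle on qubit $j$ is followed by $e^{-i\theta x_jZ/2}$.

For the *path family*, take a maximal set of $n'$ disjoint three-qubit paths $r_j,q_j,r_j'$. Removing them leaves components of at most two vertices, each adjacent to a removed vertex. Hence $n\le3n'+6kn'$, and $n'\ge n/(9k)$. Replace the gate on $q_jr_j$ by

$$R_{q_j}(e^{\theta x_j})\,G_{q_jr_j}\,R_{q_j}(e^{-\theta x_j}).\tag{12}$$

This changes the gate by at most $2\theta$ in norm. By Eq. (9), it is a CZ gate with Pauli noise and floor $\gamma$. Both families are unital and satisfy (A1) and (A2).

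**Target circuits.** Set $\nu=\lfloor1/(4\gamma)\rfloor$. In the rotation family apply a Hadamard, $\nu$ idles, and a Clifford taking $Y$ to $Z$ on every qubit. The outcomes are independent, with means

$$\mu_j=\tfrac14f^{\nu+2}\sin(\nu\theta x_j).$$

In the path family apply Hadamards to $r_j$ and $r_j'$, then $(\mathrm{CZ}_{q_jr_j}\mathrm{CZ}_{q_jr_j'})^\nu$, then the Hadamards again. Each repetition maps $XIX\to XZX\to XIX$ and multiplies its coefficient by $f^4e^{-\theta x_j}$. The parities $o_{r_j}o_{r_j'}$ are independent, with means

$$\mu_j=\tfrac1{16}f^{4\nu+4}e^{-\nu\theta x_j}.$$

Both circuits have depth at most $1/\gamma$, and in both $|\partial\mu_j/\partial x_j|\ge c\theta/\gamma$.

Product distributions on $\{\pm1\}^{n'}$ with mean vectors $\mu,\mu'$ have TVD at least $c\min(1,\|\mu-\mu'\|_2)$ [21]. Let $\hat x$ index the member of the family whose target distribution is closest to the prediction. When the prediction is $\varepsilon$-accurate, this member is within TVD $2\varepsilon$ of the truth, so $\|\hat x-x\|_2\le C_1\varepsilon\gamma/\theta$ for a constant $C_1$. Choose

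$$\theta=10\,C_1\varepsilon\gamma/\sqrt{n'}.$$

Then $\theta\le\gamma/32$ for small $\varepsilon_0$, and Eq. (11) applies. It remains to bound $\mathcal I$ in three cases.

**Arbitrary tests.** In either family, $x_j$ affects a single gate, whose derivative annihilates $I$ and has norm at most $2\theta$. Sum part 2 of Lemma 2 over the parameters and then use part 3. This gives

$$\mathcal I\le\frac{C\theta^2}\gamma\sum_ih_i\le\frac{Cn\theta^2}{\gamma^2},$$

so $N\ge cn/\varepsilon^2$.

**Tests of depth at most $\ell$.** Use the rotation family and purify the noise. The derivative of the final state vector with respect to $x_j$ is a sum of at most $\ell$ vectors of norm $\theta/2$. The Fisher information of any measurement is at most four times the squared norm of this derivative. Thus $\mathcal I\le n\ell^2\theta^2$, and $N\ge cn/(\gamma\ell\varepsilon)^2$.

**Pairwise tests.** Use the path family. The output distribution factors over pairs and unpaired qubits, and it depends on $x_j$ only if $q_j$ is paired with $r_j$. The matrix $R_{q_j}$ commutes with every single-qubit gate of this device. The conjugations in Eq. (12) therefore cancel throughout the test, except at its two ends. The pair behaves as the reference device with

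$$\rho_{q_j}=\tfrac12\left(I+\tfrac12e^{-\theta x_j}Z\right),\qquad O_{q_j}=\tfrac12e^{\theta x_j}Z.$$

At any depth, each of its four outcome probabilities has derivative at most $\theta$ in magnitude. Each probability is at least $1/16$, since the actual effects are at least $I/4$ on each qubit. Hence $\mathcal I\le64n'\theta^2$, and $N\ge cn/(\gamma\varepsilon)^2$. This completes the proof of Theorem 2. ∎

### E. GHZ Benchmark Results

GHZ circuits show that linear scaling in $n$ fails if the noise floor is dropped.

**Theorem 3.** *Assume only (A1), and let $\ell=L=\lfloor1/\eta\rfloor\ge6n$. The optimal shot count is $\Theta(n^2/\varepsilon^2)$.*

*Proof.* Apply Proposition 1 with $m=\Theta(L)$. By Hölder's inequality, the diamond norms of the errors in all operations of a circuit sum to at most $Cn/\sqrt N$. Expanding the circuit in these errors bounds the $\ell_1$ error of the prediction by $e^{Cn/\sqrt N}-1$. Replacing a signed prediction by the nearest distribution at most doubles this error. Thus $O(n^2/\varepsilon^2)$ shots suffice.

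For the lower bound, make all operations ideal except the idles, which apply $e^{-i\theta x_jZ/2}$. Set $\nu=\lfloor L/2\rfloor$ and $\theta=1600\varepsilon/(\nu n)$. For $\varepsilon\le1/1600$ we have $\nu\theta n\le1$ and $\theta\le\eta$.

Fix $u\in\{\pm1\}^n$. Prepare a GHZ state along a spanning tree, padding the layers with $Z$ gates in place of idles. Flip the qubits with $u_j=-1$, again padding with $Z$. Then idle for $\nu$ layers and measure $YX\cdots X$. The depth is at most $3n+\nu\le L$. Up to a known sign, the mean parity is $\sin(\nu\theta\,u\cdot x)$.

If $x$ and $\hat x$ both agree with all predictions to TVD $\varepsilon$, their mean parities differ by at most $4\varepsilon$ for every $u$. The sine has slope at least $1/2$ on $[-1,1]$, so $\|\hat x-x\|_1\le8\varepsilon/(\nu\theta)=n/200$. Hence $\|\hat x-x\|_2^2\le n/100$. Equation (11) with $\mathcal I\le n\ell^2\theta^2$ gives $N\ge cn^2/\varepsilon^2$. ∎

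### F. Classical Resources Usage

Forming the averages takes $O(nN)$ operations, which is linear in the size of the data. The rest of ALC takes $O(n\log N)$ operations on matrices of bounded size and needs no global optimization. These counts cover construction of the model. Simulating a target circuit from the model is a separate cost, which can be exponential in $n$.

## V. Conclusion

We have determined the number of shots needed to predict all circuits on a device with local noise and a comparable noise floor. It is $\Theta(n/\varepsilon^2)$ for circuits of depth up to $\Theta(1/\gamma)$, and for circuits of any depth when the noise is unital. One fixed design attains this rate, so the method need not be chosen to suit the target circuit.

### A. GST, NR, and EDC

Reference [1] observed that the additional experiments of GST and NR did not reliably improve on EDC. Table I gives a worst-case counterpart to that observation. Among pairwise designs, tests of depth three are already optimal up to a constant. The obstacle is the error in Eq. (12), which acts as a gauge change on an isolated pair but accumulates when a qubit alternates between partners. Germ (G3) amplifies it. ALC saves a factor of order $\gamma^{-2}$ in shots over every pairwise design, and a factor of order $\gamma^{-1}$ in total layers executed.

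### B. Limitations

Our bounds assume stationary Markovian noise without crosstalk or leakage. They do not cover the drift and non-Markovian behavior reported in Ref. [1], and we do not claim that Eq. (12) explains those data. The constants, including the number of distinct circuits, are large and have not been optimized. When the floor is much smaller than the total error, the upper bound carries a factor $(\eta/\gamma)^2$ that we have not shown to be necessary. We also leave open whether the factor $\gamma L$ is needed for nonunital noise at depths far beyond $1/\gamma$.

## Appendix A: Completeness of the Germs

We prove Lemma 1. Suppose that $\Lambda$ satisfies Eq. (3) and that $J_w\Lambda=0$ for the germs near gate $a$. We show that $\Lambda_a=0$.

**Single-qubit Cliffords.** Germ (G1) gives

$$\Lambda_g+U_g\Lambda_hU_g^{-1}+U_{gh}\Lambda_{(gh)^{-1}}U_{gh}^{-1}=0.$$

Taking $g=h=I$ gives $\Lambda_I=0$. Subtracting the equation for the pair $(gh,I)$ gives $\Lambda_{gh}=\Lambda_g+U_g\Lambda_hU_g^{-1}$. Averaging over $h$ gives $\Lambda_g=\bar\Lambda-U_g\bar\Lambda U_g^{-1}$, where $\bar\Lambda$ is the average in Eq. (3). This average commutes with $U_g$, so $\Lambda_g=0$.

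**The $T$ and CZ gates.** With the Clifford errors zero, germ (G2) gives

$$U_g\Lambda_aU_g^{-1}=-U_a^{-1}\Lambda_aU_a.$$

Comparison with $g=I$ shows that $\Lambda_a$ commutes with conjugation by $X$ and by $\sqrt Z$ on each qubit. It therefore commutes with all Pauli conjugations and is diagonal. Its entries $\lambda_P$ are unchanged by exchanging $X$ and $Y$ on any one qubit.

For $a=T$, such a matrix commutes with $U_a$. The equation for $g=I$ then gives $\Lambda_a=0$.

For $a=\mathrm{CZ}_{qr}$, that equation says that $\lambda_P=-\lambda_{P'}$ whenever CZ maps $P$ to $\pm P'$. The entries for $II,IZ,ZI,ZZ$ vanish because these Paulis are fixed. The entries for $XX,XY,YX,YY$ are equal, and they vanish because CZ exchanges $XX$ and $YY$. What remains is

$$v_{qr}=\lambda_{IX}=\lambda_{IY}=-\lambda_{ZX}=-\lambda_{ZY},$$

where the first letter refers to $q$, together with the corresponding parameter $v_{rq}$.

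**Adjacent edges.** Equation (3) gives $v_{q\pi(q)}=0$. Under germ (G3), the Pauli $X_rI_qX_{\pi(q)}$ passes twice through $X_rZ_qX_{\pi(q)}$ and back. The corresponding diagonal entry of $J_w\Lambda$ is $2(v_{qr}-v_{q\pi(q)})$. Hence $v_{qr}=0$, and likewise $v_{rq}=0$.

On the subspace defined by Eq. (3), each entry of $\Lambda_a$ thus vanishes on the common kernel of the nearby maps $J_w$. It is therefore a linear combination of their entries. These combinations define $J^+$, with the first row set to zero. Only finitely many local configurations occur, so the coefficients are uniformly bounded and $J^+$ is local. ∎

## Appendix B: Gauge Fixing

Represent states by column vectors with entries $\operatorname{Tr}P\rho$ and observables by row vectors with entries $\operatorname{Tr}PO/2$. With exact data, $M(w)=AG_wB$, where $A=\bigotimes_qA_q$ and $B=\bigotimes_qB_q$. Here $B_q=\mathbb E_g[G_g\rho_qb_q^{\mathsf T}]$. The first row of $A_q$ is $(1,0,0,0)$, and its row $P$ is $3\,\mathbb E_h[(U_h)_{ZP}O_qG_h]$. The first row of $B_q$ is also $(1,0,0,0)$.

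For nonidentity Paulis, Schur orthogonality gives $\mathbb E_g(U_g)_{PP'}=0$ and $\mathbb E_g[(U_g)_{P_1P_2}(U_g)_{P_3P_4}]=\delta_{P_1P_3}\delta_{P_2P_4}/3$. Hence

$$B_q=R(z_q)+O(\eta),\qquad A_q=R(z_q')+O(\eta),$$

where $z_q=\operatorname{Tr}Z\rho_q$ and $z_q'=\operatorname{Tr}ZE_q$ lie in $[\beta,1]$. Both matrices have bounded inverses, and

$$\tilde G_w:=M(\emptyset)^{-1}M(w)=B^{-1}G_wB.$$

For the Cliffords on qubit $q$, write

$$\tilde G_g=\begin{pmatrix}1&0\\t_g&K_g\end{pmatrix},\qquad U_g=\begin{pmatrix}1&0\\0&u_g\end{pmatrix}.$$

Since $R(z_q)$ commutes with $U_g$, we have $\tilde G_g=U_g+O(\eta)$. Set $t=(1-\mathbb E_gK_g)^{-1}\mathbb E_gt_g$, which is $O(\eta)$.

The map $\Omega\mapsto\mathbb E_g[K_g\Omega u_g^{-1}]$ on $3\times3$ matrices is within $O(\eta)$ of the rank-one projector $\Omega\mapsto(\operatorname{Tr}\Omega/3)1$. It therefore has a simple real eigenvalue $p$ near $1$. The eigenvector with trace $3$ satisfies $\Omega=1+O(\eta)$ and depends analytically on the $K_g$. Define

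$$W_q^0=\begin{pmatrix}1&0\\t&\Omega\end{pmatrix}.$$

Then $\mathbb E_g[\tilde G_gW_q^0U_g^{-1}]=W_q^0R(p)$. Conjugation by $W_q^0$ thus enforces the first condition of Eq. (3).

Let $\zeta_q$ be the $(ZX,IX)$ entry of $(W^0)^{-1}\tilde G_{q\pi(q)}W^0$, where $W^0=W_q^0\otimes W_{\pi(q)}^0$. Then $\zeta_q=1/z_q+O(\eta)$. Set $W_q=W_q^0R(\zeta_q)$. These rescalings preserve the first condition. They divide the chosen entry by $\zeta_q$, because the factors on $\pi(q)$ cancel, and so they enforce the second condition. Thus $V_q=B_qW_q=1+O(\eta)$ is trace preserving and brings the true gates into the gauge of Eq. (3).

The first column of $V_q$ is the unique fixed point of $\mathbb E_gG_g$ with unit trace. For a unital device this is $I/2$, so $V(I)=I$.

In the circuit with one random Clifford layer, take $h=g$. The averages of $\alpha_q$ and $o_qb_q^{\mathsf T}$ then estimate $A_q\rho_q$ and $O_qB_q$. The SPAM estimates are

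$$\hat\rho_q=W_q^{-1}M_q(\emptyset)^{-1}(A_q\rho_q),\qquad\hat O_q=(O_qB_q)W_q.$$

With exact data they equal $V_q^{-1}\rho_q$ and $O_qV_q$.

ALC applies these formulas to the empirical averages. They involve only products, inverses of well-conditioned matrices, and the eigenvector of an isolated simple eigenvalue. Each output is therefore uniformly Lipschitz in a neighborhood of constant radius around the exact data. It depends only on the averages for its own word and on averages for its qubits and their neighbors.
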